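\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,hyperref}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newcommand{\one}{\mathbf 1}
\newcommand{\fn}{\mathfrak n}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\rank}{rank}

\title{Identification of vaccine effectiveness in the test-negative design under equi-confounding and unknown misclassification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The test-negative design (TND) compares vaccination between patients who test positive and patients who test negative for a pathogen. Boyer, Li, Shi and Tchetgen Tchetgen showed that it identifies the causal risk ratio among the vaccinated under odds ratio equi-confounding, provided that test results and vaccination records are correct. We extend their result to unknown errors in both variables, without validation data. The errors may be differential and mutually dependent. When the error probabilities are shared across finitely many strata, we determine exactly which linear models for the log risk ratio permit identification. Suppose the model imposes $m$ restrictions and forces at most $k$ strata to share an effect. Then effectiveness is identified at almost every parameter value if and only if $m\ge 4+\max(9,k)$. For independent nondifferential errors the condition is $m\ge5$. A homogeneous effect falls below the first threshold, but under an observable rank condition we identify its direction and a sharp lower bound on its magnitude. For a continuous covariate with sufficiently irregular nuisance functions, bounded variation of the effect replaces the linear model. We also give an estimator with root-$n$ error and a confidence set valid in finite samples.
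\end{abstract}

\section*{Introduction}

Much of the evidence on vaccines after licensure comes from test-negative studies \cite{jn}. These studies rely on two imperfect measurements: a diagnostic test and a vaccination history. The errors need not be nondifferential. A vaccine that reduces shedding may reduce the sensitivity of the test, and a patient who knows the result may report vaccination differently.

The causal interpretation of the design has been studied under measured confounding \cite{schnitzer}, with negative controls \cite{li}, and by sensitivity analysis \cite{kundu}. Boyer et al.\ \cite{boyer} allowed unmeasured confounding that is equal for the target illness and for other illnesses. Their Propositions 1 and 2 identify the risk ratio among the vaccinated when classification is perfect. Their appendix also shows that certain test errors leave this estimand unchanged. That observation does not give identification, because false negatives enter the control group. Recent work on efficient estimation continues to assume accurate tests and exposure records \cite{andrews}.

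Corrections for misclassification in the TND use supplied values of sensitivity and specificity \cite{endo} or prior distributions for them \cite{eusebi}. Elsewhere, joint errors in exposure and outcome have been handled with validation samples \cite{tang}. Errors in one variable have been handled through a regression model for the true outcome \cite{hausman} or through proxies \cite{hidden}. We are not aware of an identification result for unrestricted joint errors that uses only one record of each variable.

Here we prove such a result. The entire $4\times4$ error matrix, with twelve free parameters, is unknown. No model is imposed on vaccine coverage or on the relative incidence of the two illnesses. Proposition~\ref{p1} settles identification for groups of strata with a common effect, under a rank condition on the observed law. Proposition~\ref{p2}, our main result, gives the exact threshold for linear models of effect modification. It also shows that some restriction beyond equi-confounding is unavoidable. Proposition~\ref{p3} needs no finite-dimensional model, and Proposition~\ref{p4} concerns estimation.

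Three ideas are borrowed. Learning error rates from populations that share them is due to Hui and Walter \cite{hw}. The closest precedent for our restriction is that of Lewbel \cite{lewbel}, who treats a misclassified treatment using a three-valued variable that changes neither the error rates nor the additive effect. Recovery of an error matrix from a spectral decomposition appears in Hu \cite{hu}.

\section*{Setup and observed data}

Write $X$ for covariates and $V$ for true vaccination status. Set $Y=2$ for a tested patient whose illness is caused by the target pathogen, $Y=1$ for a tested patient with another illness, and $Y=0$ for a person who is not tested. Let $Y^v$ be the potential outcomes, $S=1(Y\ne0)$ and $Y^*=1(Y=2)$.

We observe $n$ independent draws of $(X,\widetilde V,\widetilde Y)$ given $S=1$, where the binary variables $\widetilde V$ and $\widetilde Y$ are recorded vaccination and the test result. Let $w$ be the law of $X$ given $S=1$. Number the cells $(0,0),(1,0),(0,1),(1,1)$ from 1 to 4. Given $X=x$ and $S=1$, let $p_x\in\mathbb R^4$ be the law of $(V,Y^*)$ and let $q_x$ be that of $(\widetilde V,\widetilde Y)$. We call these the true and recorded \emph{tables}. They satisfy
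\[
q_x=M_xp_x,
\]
where column $j$ of $M_x$ is the law of the recorded cell given true cell $j$.

We consider two error models. With \emph{unrestricted} errors, no structure is placed on the columns of $M_x$. With \emph{nondifferential} errors, its entries have the form $A_x(\widetilde v\mid v)B_x(\widetilde y\mid y^*)$, so the two errors are also independent.

A table with positive entries can be written uniquely as
\[
p(\alpha,\beta,\psi)=\frac{u(\alpha,\beta,\psi)}{h_\psi(\alpha,\beta)},\qquad
u=(1,\alpha,\beta,\psi\alpha\beta)',\qquad
h_\psi=1+\alpha+\beta+\psi\alpha\beta .
\]
For $p_x=p(\alpha_x,\beta_x,\psi_x)$, the nuisance parameter $\alpha_x$ is the odds of vaccination among true controls, and $\beta_x$ is the odds of the target illness among the unvaccinated. The true odds ratio is $\psi_x$. Put $\phi_x=\log\psi_x$.

\section*{Causal estimands for the test-negative design}

As in \cite{boyer}, the targets are
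\[
\Psi=\frac{\Pr[Y^1=2\mid V=1]}{\Pr[Y^0=2\mid V=1]}
\]
and its version $\Psi(x)$ conditional on $X=x$. Effectiveness among the vaccinated is $1-\Psi$. The \emph{identified set} of a quantity consists of its values over all populations in the model that give the observed law. The quantity is \emph{identified} if this set has one element.

\section*{Illustrative example}

\subsection*{Bias from an imperfect test}

Suppose that vaccination records are exact and the test has no false positives. Let the true proportions of target illness be $1/2$ among unvaccinated patients and $1/4$ among vaccinated patients. A sensitivity of $0.8$ changes the odds ratio from $1/3$ to $3/8$. If both proportions are $1/2$, with sensitivities $0.9$ in the unvaccinated and $0.6$ in the vaccinated, the odds ratio changes from $1$ to $11/21$. An inert vaccine then appears about 48\% effective.

\subsection*{Effect modification as a source of information}

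Keep the records exact, and let $s_v>c_v$ be the sensitivity and false-positive rate when $V=v$. The observed proportions $r_0,r_1$ of positive tests in a stratum obey
\[
\frac{r_1-c_1}{s_1-r_1}=\psi\,\frac{r_0-c_0}{s_0-r_0}.
\]
Thus strata with the same $\psi$ and the same error rates lie on the graph of a fractional linear map. Three strata with distinct $r_0$ determine this graph. The graphs for two different values of $\psi$ meet exactly at $(c_0,c_1)$ and $(s_0,s_1)$. Two age groups with different effects, each seen at three sites, therefore reveal all four error rates. When vaccination is also misrecorded, quadric surfaces take the place of these curves.

\section*{Identification}

\subsection*{Identifiability conditions}

The first three conditions are those of \cite{boyer}. The fourth is a slightly stronger form of their overlap condition.
\begin{itemize}
\item[(A1)] \emph{Consistency.} $Y=Y^V$.
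\item[(A2)] \emph{No effect on the control illness.} $\Pr[Y^0=1\mid V=1,X]=\Pr[Y^1=1\mid V=1,X]$.
\item[(A3)] \emph{Equi-confounding.} The ratio $\Pr[Y^0=y\mid V=1,X]/\Pr[Y^0=y\mid V=0,X]$ is the same for $y=1$ and $y=2$.
\item[(A4)] \emph{Positivity.} Every entry of every $p_x$ is positive.
\end{itemize}
These conditions give
\[
\Pr[Y^0=2\mid V=1,X]=\Pr[Y=1\mid V=1,X]\,\frac{\Pr[Y=2\mid V=0,X]}{\Pr[Y=1\mid V=0,X]},
\]
and hence the result of \cite{boyer}:
\begin{equation}\label{eq:psi}
\Psi(x)=\psi_x,\qquad \Psi=\frac{\int p_{x4}\,dw(x)}{\int p_{x4}\,\psi_x^{-1}\,dw(x)}.
\end{equation}
They evaluate \eqref{eq:psi} by taking $M_x=I$. We replace that requirement with the following.
\begin{itemize}
\item[(B1)] \emph{Informative records.} For every $x$ we have $\det M_x>0$, and both $\Cov(\widetilde V,V)$ and $\Cov(\widetilde Y,Y^*)$ are positive given $X=x$, $S=1$.
\item[(B2)] \emph{Shared error probabilities.} $M_x=M$ for an unknown matrix $M$.
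\end{itemize}
Condition (B1) fixes the meaning of the labels. It holds whenever each true cell is recorded correctly with probability above $1/2$. For nondifferential errors it says that sensitivity plus specificity exceeds one for each variable. We assume (A1)--(A4) and (B1) throughout.

\subsection*{Identification from groups with a common effect}

Let $X$ take finitely many values, each with positive probability. Suppose these strata are divided into known \emph{groups}, and that the model requires $\psi_x$ to be constant within each group. Call a group \emph{rich} if its matrices $q_xq_x'$ span a space of dimension nine. This is a condition on the observed law. It holds unless the points $(\alpha_x,\beta_x)$ are all zeros of a nonzero polynomial of degree at most two in each variable. Nine strata in general position suffice.

\begin{proposition}\label{p1}
Assume (B2), and suppose every group is rich.
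\begin{itemize}
\item[(a)] With unrestricted errors, $M$, the true tables and $\Psi$ are identified if two groups have different effects. With nondifferential errors, they are identified if one group has $\psi_x\ne1$.
\item[(b)] Suppose errors are unrestricted and all groups have the same effect $\psi$. If $\psi=1$, the identified set of $\Psi$ is $\{1\}$. Otherwise, let $\alpha_\pm$ and $\beta_\pm$ be the largest and smallest values of $\alpha_x$ and $\beta_x$. Then
\begin{equation}\label{eq:bar}
\overline\psi=\frac{h_\psi(\alpha_-,\beta_-)\,h_\psi(\alpha_+,\beta_+)}{h_\psi(\alpha_+,\beta_-)\,h_\psi(\alpha_-,\beta_+)}
\end{equation}
is identified and lies strictly between $1$ and $\psi$. The identified set of $\Psi$ is an interval whose endpoint nearer to $1$ is $\overline\psi$. This endpoint is not attained.
\end{itemize}
\end{proposition}
\begin{proof}See eAppendix 2.\end{proof}

In part (b), $\overline\psi$ can be computed from any parameter that reproduces the observed law. For a protective vaccine, $1-\overline\psi$ is a positive and sharp lower bound on effectiveness, although no bound on the error rates has been supplied.

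\begin{remark}
Part (a) has a closed form. Take two groups with distinct effects $\psi_1,\psi_2\ne1$. Let $\Sigma_j$ be the symmetric matrix with $q_x'\Sigma_jq_x=0$ throughout group $j$, scaled so that $\one'\Sigma_j^{-1}\one=1$. Then $\Sigma_2^{-1}\Sigma_1$ has two double eigenvalues $\lambda$ and $\kappa$, and
\begin{equation}\label{eq:closed}
\psi_1=\frac{1-\kappa}{1-\lambda},\qquad \psi_2=\frac{\lambda}{\kappa}\,\psi_1 .
\end{equation}
Exchanging the eigenvalues inverts both risk ratios, and (B1) selects the correct order. Once two groups have determined $M$, all other strata may have arbitrary effects.
\end{remark}

\subsection*{The exact threshold for linear models of effect modification}

Let there be $K$ strata, and let the model require that $\phi=(\phi_x)$ lie in a known linear subspace $L\subseteq\mathbb R^K$. We suppose that no coordinate vanishes identically on $L$, so the vaccine is not declared inert in any stratum. A \emph{class} is a maximal set of strata on which every member of $L$ is constant. Define
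\[
m=K-\dim L,\qquad k=\text{size of the largest class},\qquad
m^*=\begin{cases}3+\max(9,k)&\text{unrestricted errors},\\ 4&\text{nondifferential errors}.\end{cases}
\]
The parameter is $\theta=(M,\phi,\alpha,\beta,w)$. ``Almost every'' refers to Lebesgue measure in its free coordinates. Competing parameters always range over the whole model.

\begin{proposition}\label{p2}
Assume (B2). In either error model the following hold.
\begin{itemize}
\item[(a)] If $m>m^*$, then for almost every $(\phi,\alpha,\beta)$ and every admissible $(M,w)$, the parameter $\theta$ is identified. In particular, $\Psi$ is identified by \eqref{eq:psi} with $p_x=M^{-1}q_x$.
\item[(b)] If $m=m^*$, then for almost every $(\phi,\alpha,\beta)$ and every admissible $(M,w)$, the identified set of $\Psi$ is finite. On a nonempty open set of parameters it has at least two elements.
\item[(c)] If $m<m^*$, then for almost every $\theta$ the identified set of $\Psi$ contains an interval of positive length.
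\end{itemize}
\end{proposition}
\begin{proof}See eAppendix 2.\end{proof}

The resulting necessary and sufficient conditions for almost-everywhere identification in three common models are as follows. In the last row the covariate values are distinct and affinely span $\mathbb R^d$.
\begin{center}
\begin{tabular}{lll}
\toprule
Model for $\phi_x$ & Unrestricted errors & Nondifferential errors\\
\midrule
Constant & never & $K\ge6$\\
Two groups of sizes $K_1,K_2$ & $K\ge15$ and $K_1,K_2\ge6$ & $K\ge7$\\
$\gamma_0+\gamma'x$, $x\in\mathbb R^d$ & $K\ge d+14$ & $K\ge d+6$\\
\bottomrule
\end{tabular}
\end{center}

\begin{remark}
The case $m=0$ shows that equi-confounding and shared errors alone do not identify $\Psi$. A model for $\phi$ is the same kind of restriction that the doubly robust estimator in \cite{boyer} already uses. Moreover, ``almost every'' in (a) cannot be replaced by ``every'' for any $L$; Step 1 of the proof of (b) gives counterexamples.
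\end{remark}

\begin{remark}
The positive results can be applied within levels of further covariates $W$. The error matrix and the coefficients of the effect model may then depend on $W$ in any way. The positive results also hold under cohort sampling, since a cohort contains the TND data.
\end{remark}

\subsection*{Identification without a finite-dimensional model}

Now let $w$ have support $[0,1]$. The model requires that $p_x$ be continuous, and that $\phi_x$ and $M_x$ be continuous and of bounded variation. It therefore allows every continuous monotone effect.

Say that $\eta_x=(\log\alpha_x,\log\beta_x)'$ has \emph{nondegenerate quadratic variation} if there is a continuous positive definite matrix function $\Gamma$ such that, with $x_i=i2^{-j}$,
\[
\sum_{i<2^j}\{c(x_i)'(\eta_{x_{i+1}}-\eta_{x_i})\}^2\longrightarrow\int_0^1c(x)'\Gamma(x)c(x)\,dx\qquad(j\to\infty)
\]
for every continuous $c:[0,1]\to\mathbb R^2$. Almost every path of a planar Brownian motion with a smooth trend has this property \cite{follmer}.

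\begin{proposition}\label{p3}
Suppose the true $\eta$ has nondegenerate quadratic variation.
\begin{itemize}
\item[(a)] With unrestricted errors and without (B2), the sign of $1-\Psi(x)$ is identified for every $x$.
\item[(b)] With nondifferential errors and without (B2), $\Psi(x)$ is identified for every $x$. So is $\Psi$, if $w\{x:\psi_x=1\}=0$.
\item[(c)] With unrestricted errors and (B2), $M$, $\Psi(x)$ and $\Psi$ are identified whenever $\phi$ is not constant.
\end{itemize}
\end{proposition}
\begin{proof}See eAppendix 2.\end{proof}

\section*{Estimation}

Return to the setting of Proposition~\ref{p2}. Let $\pi(\theta)=(w_xMp_x)_x\in\mathbb R^{4K}$, and let $\widehat\pi$ be the vector of sample proportions. Fix a compact subset $\Theta_0$ of the parameter space. Let $\widehat\theta$ be a measurable minimizer of the Euclidean distance $\|\widehat\pi-\pi(\vartheta)\|$ over $\vartheta\in\Theta_0$. For $0<\gamma<1$, put
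\[
\widehat\Psi=\Psi(\widehat\theta),\qquad
\mathcal C=\{\Psi(\vartheta):\vartheta\in\Theta_0,\ \|\widehat\pi-\pi(\vartheta)\|^2\le1/(n\gamma)\}.
\]

\begin{proposition}\label{p4}
For every $n$ and $\theta\in\Theta_0$, the set $\mathcal C$ covers $\Psi(\theta)$ with probability at least $1-\gamma$. Suppose also that $m>m^*$. Then for almost every $(\phi,\alpha,\beta)$ and every $(M,w)$ with $\theta\in\Theta_0$, the diameter of $\mathcal C$ is $O_P(n^{-1/2})$. For such $\theta$ there is also a finite constant $c$ for which
\[
\bigl[E\{\widehat\Psi-\Psi(\theta)\}^2\bigr]^{1/2}\le c\,(n^{-1/2}+\delta)
\]
whenever the sampled law lies within distance $\delta$ of $\pi(\theta)$.
\end{proposition}
\begin{proof}See eAppendix 3.\end{proof}

The result includes error matrices with zero entries, such as those of a perfectly specific test.

\section*{Sensitivity analysis}

The term $\delta$ in Proposition~\ref{p4} bounds the effect of small departures from (B2) or from the model for $\phi$. Departures from (A3) can be treated separately, since recovery of the true tables uses only the restrictions on $\psi_x$ and $M_x$. Under the exponential tilt used in \cite{boyer}, the ratio in (A3) for $y=2$ is $e^{t(x)}$ times the ratio for $y=1$. One then replaces $\psi_x$ by $\psi_xe^{-t(x)}$ in \eqref{eq:psi}. A constant tilt preserves any linear model that contains an intercept.

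\section*{Discussion}

Identification under equi-confounding does not require a perfect test, exact vaccination records, or knowledge of their error rates. Variation between strata can supply the missing information, and Proposition~\ref{p2} states exactly how much is needed for a linear effect model. Effect modification helps: it is what separates unrestricted differential errors from the effect itself.

These results have limits. Condition (B2) fails if, for example, assays differ between the strata being compared. Proposition~\ref{p3} says nothing about smooth nuisance functions. The constant in Proposition~\ref{p4} may be large when strata are similar or effect modification is weak, and we have not assessed precision at the sample sizes of existing studies.

\begin{thebibliography}{99}\small
\bibitem{jn} Jackson ML, Nelson JC. The test-negative design for estimating influenza vaccine effectiveness. \emph{Vaccine} 31, 2165--2168 (2013).
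\bibitem{schnitzer} Schnitzer ME. Estimands and estimation of COVID-19 vaccine effectiveness under the test-negative design. \emph{Epidemiology} 33, 325--333 (2022).
\bibitem{li} Li KQ, Shi X, Miao W, Tchetgen Tchetgen E. Double negative control inference in test-negative design studies of vaccine effectiveness. arXiv:2203.12509.
\bibitem{kundu} Kundu S, Ding P, Wang J, Li X. Sensitivity analysis for the test-negative design. arXiv:2406.06980.
\bibitem{boyer} Boyer CB, Li KQ, Shi X, Tchetgen Tchetgen EJ. Identification and estimation of vaccine effectiveness in the test-negative design under equi-confounding. arXiv:2504.20360.
\bibitem{andrews} Andrews LIB, van der Laan L, Gilbert PB. Targeted maximum likelihood estimation of vaccine effectiveness and immune correlates in test-negative design studies with missing data. arXiv:2605.21793.
\bibitem{endo} Endo A, Funk S, Kucharski AJ. Bias correction methods for test-negative designs in the presence of misclassification. \emph{Epidemiol.\ Infect.} 148, e216 (2020).
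\bibitem{eusebi} Eusebi P, et al. Addressing misclassification bias in vaccine effectiveness studies with an application to Covid-19. \emph{BMC Med.\ Res.\ Methodol.} 23 (2023).
\bibitem{tang} Tang L, Lyles RH, Ye Y, Lo Y, King CC. Extended matrix and inverse matrix methods utilizing internal validation data when both disease and exposure status are misclassified. \emph{Epidemiol.\ Methods} 2, 49--66 (2013).
\bibitem{hausman} Hausman JA, Abrevaya J, Scott-Morton FM. Misclassification of the dependent variable in a discrete-response setting. \emph{J.\ Econometrics} 87, 239--269 (1998).
\bibitem{hidden} Zhou Y, Tchetgen Tchetgen E. Causal inference with a hidden treatment. arXiv:2405.09080.
\bibitem{hw} Hui SL, Walter SD. Estimating the error rates of diagnostic tests. \emph{Biometrics} 36, 167--171 (1980).
\bibitem{lewbel} Lewbel A. Estimation of average treatment effects with misclassification. \emph{Econometrica} 75, 537--551 (2007).
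\bibitem{hu} Hu Y. Identification and estimation of nonlinear models with misclassification error using instrumental variables: a general solution. \emph{J.\ Econometrics} 144, 27--61 (2008).
\bibitem{follmer} F\"ollmer H. Calcul d'It\^o sans probabilit\'es. \emph{S\'eminaire de Probabilit\'es XV}, 143--150 (1981).
\bibitem{dieu} Dieudonn\'e J. Sur une g\'en\'eralisation du groupe orthogonal \`a quatre variables. \emph{Arch.\ Math.} 1, 282--287 (1949).
\bibitem{rado} Rado R. A theorem on independence relations. \emph{Quart.\ J.\ Math.} 13, 83--89 (1942).
\bibitem{wilkie} Wilkie AJ. Model completeness results for expansions of the ordered field of real numbers by restricted Pfaffian functions and the exponential function. \emph{J.\ Amer.\ Math.\ Soc.} 9, 1051--1094 (1996).
\bibitem{vdd} van den Dries L. \emph{Tame Topology and O-minimal Structures}. Cambridge University Press (1998).
\bibitem{sontag} Sontag ED. For differential equations with $r$ parameters, $2r+1$ experiments are enough for identification. \emph{J.\ Nonlinear Sci.} 12, 553--583 (2002).
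\bibitem{norris} Norris J. Simplified Malliavin calculus. \emph{S\'eminaire de Probabilit\'es XX}, 101--130 (1986).
\end{thebibliography}

\newpage
\section*{eAppendix 1. Tables with a given odds ratio}

\subsection*{Reduction to tables}

Any finite family of positive tables, with any weights $w$, comes from a population satisfying (A1)--(A4). To see this, draw $X$ from $w$, and let $V$ be an independent fair coin. For small $\varepsilon>0$, let $\Pr[Y=1+y\mid V=v,X=x]$ be $\varepsilon$ times entry $(v,y)$ of $p_x$. Set $Y^1=Y$, and set $Y^0=Y$ among the unvaccinated. Among the vaccinated, give $Y^0$ the values $1$ and $2$ with probabilities $\varepsilon p_{x2}$ and $\varepsilon p_{x2}p_{x3}/p_{x1}$, and the value $0$ otherwise. It therefore suffices to work with tables, error matrices and \eqref{eq:psi}.

For $p\in\mathbb R^4$, define
\[
f(p)=p_1p_4,\qquad g(p)=p_2p_3,\qquad F_\psi=f-\psi g,
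\]
and put $\ell=\log(f/g)$ on positive vectors. Let $\mathcal P$ be the nine-dimensional space of polynomials in $(\alpha,\beta)$ of degree at most two in each variable. Substitution of $u(\alpha,\beta,\psi)$ maps the ten-dimensional space of quadratic forms onto $\mathcal P$. Its kernel is spanned by $F_\psi$.

A \emph{transition} is an invertible real $4\times4$ matrix $T$ with $\one'T=\one'$. Its entries may be negative. If two parameters give the same recorded table, so that $Mp=M^\dagger p^\dagger$, then $T=(M^\dagger)^{-1}M$ is a transition and $p^\dagger=Tp$.

We say that $T$ \emph{respects} $\psi$, with image $\psi^\dagger>0$, if $F_{\psi^\dagger}\circ T$ is a multiple of $F_\psi$. Equivalently, $F_{\psi^\dagger}\{Tu(\cdot,\cdot,\psi)\}$ is the zero polynomial. A \emph{product transition} is a Kronecker product of two invertible $2\times2$ matrices with unit column sums. Product transitions form a four-dimensional group, and each respects $1$ with image $1$. Every transition between two nondifferential parameters is a product transition.

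A \emph{relabeling} is one of the eight permutation matrices preserving the partition $\{\{1,4\},\{2,3\}\}$. When convenient, we view a table as a $2\times2$ matrix with rows indexed by $v$. With $a=(1,\alpha)'$, $b=(1,\beta)'$ and $\odot$ the entrywise product,
\[
u=\Omega_\psi\odot(ab'),\qquad h_\psi=a'\Omega_\psi b,\qquad \Omega_\psi=\begin{pmatrix}1&1\\1&\psi\end{pmatrix}.
\]

\subsection*{Transitions that respect an odds ratio}

\begin{lemma}\label{l1}
(a) A transition that respects two distinct values is a relabeling.

(b) If $T$ respects $\psi$ with image $\psi^\dagger$ and $\det T>0$, there are invertible $2\times2$ matrices $G,H$ with
\begin{equation}\label{eq:GH}
T(\Omega_\psi\odot Z)=\Omega_{\psi^\dagger}\odot(GZH')\ \text{ for all }Z,\qquad G'\Omega_{\psi^\dagger}H=\Omega_\psi .
\end{equation}

(c) The transitions respecting a given $\psi\ne1$ form a semialgebraic set of dimension at most four.
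\end{lemma}

\begin{proof}
(a) The two images are distinct, so $f\circ T$ and $g\circ T$ span the same plane as $f$ and $g$. The form $c_1f+c_2g$ has rank four unless $c_1c_2=0$. Hence $f\circ T$ and $g\circ T$ are multiples of $f$ and $g$ in some order. By unique factorization, each row of $T$ has one nonzero entry, and the two pairs of cells are preserved. The column sums force these entries to equal one.

(b) We have $F_\psi(\Omega_\psi\odot Z)=\psi\det Z$. In the coordinates $Z$, the map $T$ therefore preserves singular matrices. A linear bijection of square matrices with this property has the form $Z\mapsto GZH'$ or $Z\mapsto GZ'H'$ \cite{dieu}. In size two their determinants are $(\det G\det H)^2$ and $-(\det G\det H)^2$, so the first form applies. The second identity in \eqref{eq:GH} restates $\one'T=\one'$.

(c) Since $\Omega_\psi$ is symmetric, that identity holds for both forms. When $\psi\ne1$ it determines $H$ from $(G,\psi^\dagger)$. Rescaling $G$ then leaves $T$ unchanged, so there are at most $3+1$ parameters.
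\end{proof}

\begin{lemma}\label{l2}
Let $(M,p)$ and $(M^\dagger,p^\dagger)$ satisfy (A4) and (B1) in one stratum, with $Mp=M^\dagger p^\dagger$. Let $T$ be their transition, and let $\psi,\psi^\dagger$ be their odds ratios.

(a) If $T$ is a relabeling, then $T=I$.

(b) If $T$ respects $\psi$, then \eqref{eq:GH} holds with $\det G>0$ and $\det H>0$. Moreover, $\psi^\dagger-1$ and $\psi-1$ have the same sign, which may be zero.
\end{lemma}

\begin{proof}
By (B1), $\det T>0$.

(a) An even relabeling other than $I$ reverses the levels of $V$, of $Y^*$, or of both. This changes the sign of a covariance in (B1).

(b) The image of $\psi$ is $\psi^\dagger$, because $p^\dagger=Tp$. Since $p^\dagger$ is positive, the entries of $Ga$ and $Hb$ all have one sign. Changing the signs of both $G$ and $H$ if necessary, take them to be positive. Near the given $(\alpha,\beta)$, define
\[
\alpha^\dagger=(Ga)_2/(Ga)_1,\qquad \beta^\dagger=(Hb)_2/(Hb)_1 .
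\]
Then $Mp(\alpha,\beta,\psi)=M^\dagger p(\alpha^\dagger,\beta^\dagger,\psi^\dagger)$ on a neighborhood.

Varying $\log\alpha$ tilts the table exponentially in $V$. The derivative of $\Pr[\widetilde V=1]$ with respect to $\log\alpha$ is therefore $\Cov(\widetilde V,V)$. The same holds for the second parameter. Both covariances are positive, so $d\alpha^\dagger/d\alpha>0$, which means $\det G>0$. The same argument gives $\det H>0$. Taking determinants in \eqref{eq:GH} yields $(\psi^\dagger-1)\det G\det H=\psi-1$.
\end{proof}

\subsection*{Infinitesimal transitions}

Let $\fn=\{N:\one'N=0\}$. The twelve off-diagonal entries of $N$ are coordinates on this space. Let $\dot\ell_N(p)$ be the derivative of $\ell(p+\varepsilon Np)$ at $\varepsilon=0$. At $p=p(\alpha,\beta,\psi)$,
\begin{align}
\dot\ell_N={}&N_{11}-N_{22}-N_{33}+N_{44}
+\psi N_{14}\alpha\beta+\frac{N_{41}}{\psi\alpha\beta}-N_{32}\frac\alpha\beta-N_{23}\frac\beta\alpha\notag\\
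&+(N_{12}-\psi N_{34})\alpha+\frac{N_{43}-\psi N_{21}}{\psi\alpha}
+(N_{13}-\psi N_{24})\beta+\frac{N_{42}-\psi N_{31}}{\psi\beta}.\label{eq:dot}
\end{align}
Let $\fn_\psi$ be the subspace on which this is constant in $(\alpha,\beta)$. It is defined by the vanishing of the eight nonconstant coefficients, and it has free coordinates $N_{21},N_{31},N_{24},N_{34}$. For $N\in\fn_{\psi_0}$, substitution gives
\begin{equation}\label{eq:dot2}
\dot\ell_N=(\psi_0-1)(N_{21}+N_{31}+N_{24}+N_{34})
+(\psi_0-\psi)\Bigl(N_{34}\alpha+\frac{N_{21}}{\psi\alpha}+N_{24}\beta+\frac{N_{31}}{\psi\beta}\Bigr).
\end{equation}
We use three consequences of these formulas.
\begin{itemize}
\item[(F1)] Each $\fn_\psi$ has dimension four, and $\fn_\psi\cap\fn_{\psi_0}=\{0\}$ when $\psi\ne\psi_0$.
\item[(F2)] For $\psi\ne1$, the map $N\mapsto\psi\alpha\beta\,\dot\ell_N$ sends $\fn$ onto $\mathcal P$.
\item[(F3)] The tangent space at $I$ to the product transitions is $\fn_1$.
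\end{itemize}
For (F2), the eight nonconstant coefficients in \eqref{eq:dot} are independent, and \eqref{eq:dot2} with $\psi_0=\psi$ supplies the constants. For (F3), the tangent space lies in $\fn_1$ and has the same dimension.

\section*{eAppendix 2. Proofs of the identification results}

\subsection*{Proof of Proposition \ref{p1}}

Take a competing parameter with the same observed law, and let $T$ be the transition. Consider a group with true effect $\psi$ and competing effect $\psi^\dagger$. Both $F_\psi$ and $F_{\psi^\dagger}\circ T$ vanish on its true tables. Richness and the invertibility of $M$ imply that such a form is unique up to scale. Thus $T$ respects the effect of every group.

\emph{Part (a).} In each case $T$ respects two distinct values; with nondifferential errors, one of them is $1$. Lemmas \ref{l1}(a) and \ref{l2}(a) give $T=I$.

To obtain \eqref{eq:closed}, let $J_f,J_g$ be the symmetric matrices of the forms $2f,2g$. Then $M'\Sigma_jM=c_j(J_f-\psi_jJ_g)$. Since $\one'M=\one'$, the scaling of $\Sigma_j$ forces $c_j=2(1-1/\psi_j)$. Therefore
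\[
\Sigma_2^{-1}\Sigma_1=M\operatorname{diag}(\lambda,\kappa,\kappa,\lambda)M^{-1},\qquad
\lambda=\frac{1-1/\psi_1}{1-1/\psi_2},\quad \kappa=\frac{1-\psi_1}{1-\psi_2}.
\]
Solving for $\psi_1$ and $\psi_2$ gives \eqref{eq:closed}.

\emph{Part (b): the bound.} The image of $\psi$ under $T$ is unique, so the competitor also has a common effect $\psi^\dagger$. Lemma \ref{l2}(b) settles the case $\psi=1$, and gives \eqref{eq:GH} with $\det G,\det H>0$.

In each stratum, the entries of $Ga_x$ and $Hb_x$ have a common sign. For any two strata $x,z$,
\[
(Ga_x)'\Omega_{\psi^\dagger}(Hb_z)=a_x'\Omega_\psi b_z>0 .
\]
The sign is therefore the same in all strata, and we may take it to be positive. The maps $\alpha\mapsto\alpha^\dagger$ and $\beta\mapsto\beta^\dagger$ then have no poles on $[\alpha_-,\alpha_+]$ and $[\beta_-,\beta_+]$. They are increasing there, so they preserve the extreme values. Also,
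\[
h_\psi(\alpha,\beta)=(Ga)_1(Hb)_1\,h_{\psi^\dagger}(\alpha^\dagger,\beta^\dagger).
\]
The first two factors cancel in \eqref{eq:bar}. Hence $\overline\psi$ is the same for both parameters.

Since $\partial_\alpha\partial_\beta\log h_\psi=(\psi-1)/h_\psi^2$, we have
\begin{equation}\label{eq:area}
\log\overline\psi=\int_{\alpha_-}^{\alpha_+}\!\!\int_{\beta_-}^{\beta_+}\frac{\psi-1}{h_\psi^2}\,d\beta\,d\alpha,\qquad
\log\psi=\int_0^\infty\!\!\int_0^\infty\frac{\psi-1}{h_\psi^2}\,d\beta\,d\alpha .
\end{equation}
Richness gives $\alpha_-<\alpha_+$ and $\beta_-<\beta_+$. Thus $\overline\psi$ lies strictly between $1$ and $\psi$, and likewise between $1$ and $\psi^\dagger$.

\emph{Part (b): sharpness.} Choose $0<A_0<\alpha_-$, $A_1>\alpha_+$, $0<B_0<\beta_-$ and $B_1>\beta_+$. Let column $(v,y)$ of $M^\dagger$ be the probability vector $Mp(A_v,B_y,\psi)$. Put
\[
s_1=\frac{\alpha-A_0}{A_1-A_0},\quad s_0=1-s_1,\qquad t_1=\frac{\beta-B_0}{B_1-B_0},\quad t_0=1-t_1 .
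\]
Because $u$ is affine in each of $\alpha$ and $\beta$, we have $Mp(\alpha,\beta,\psi)=M^\dagger p^\dagger$, where
\[
p^\dagger_{(v,y)}=s_vt_y\,h_\psi(A_v,B_y)/h_\psi(\alpha,\beta).
\]
These tables are positive in every stratum. Their common log odds ratio is the integral in \eqref{eq:area} taken over $[A_0,A_1]\times[B_0,B_1]$.

The matrix $M^{-1}M^\dagger$ is a Kronecker product of invertible $2\times2$ matrices, multiplied on each side by a positive diagonal matrix. Hence $\det M^\dagger>0$. The new nuisance parameters are positive multiples of $s_1/s_0$ and $t_1/t_0$, which increase with $\alpha$ and $\beta$. The tilting argument in Lemma \ref{l2} shows that both covariances remain positive. So (B1) holds.

Varying the rectangle yields every effect strictly between $\overline\psi$ and $\psi$. The construction can start from any competitor. The identified set is therefore a union of intervals with the common excluded endpoint $\overline\psi$. \qed

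\subsection*{Proof of Proposition \ref{p2}}

Write $L=\ker C$, where $C$ has $m$ independent rows. Call $\phi\in L$ \emph{regular} if its values on the classes are distinct and nonzero. This excludes only finitely many proper subspaces of $L$.

The restrictions supported on a class $J$ are exactly its $|J|-1$ independent contrasts and their combinations. Hence
\begin{equation}\label{eq:rank}
m\ge\sum_J(|J|-1),\qquad \text{and the columns of $C$ outside $J$ have rank } m-|J|+1 .
\end{equation}
Given $r$ independent columns of $C$, row operations produce $r$ restrictions whose coefficients on those columns form the identity matrix. We call the corresponding strata \emph{pivots}.

We use two standard results.
\begin{itemize}
\item \emph{Rado's theorem} \cite{rado}. Finitely many subsets of a finite-dimensional vector space have linearly independent representatives if the union of any $j$ of them spans at least $j$ dimensions.
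\item \emph{Dimension of definable sets.} The real field with exponentiation is o-minimal \cite{wilkie}, so its definable sets have the following properties \cite[Chapter 4]{vdd}. Projection does not increase dimension. The set over which fibers have a given dimension $j$ is definable, and if it has dimension $i$, the union of those fibers has dimension $i+j$. Sets of dimension zero are finite, and sets of less than full dimension are null.
\end{itemize}

Finally, let $\Phi$ map $(M,\phi,\alpha,\beta)$ to $(q_x)_x$. Put $\mathfrak t=\fn$ for unrestricted errors and $\mathfrak t=\fn_1$ for nondifferential errors. Define
\[
D:\mathfrak t\to\mathbb R^K,\qquad DN=(\dot\ell_N(p_x))_x .
\]
A tangent vector annihilated by $d\Phi$ has $\dot M=-MN$ and $\dot p_x=Np_x$ for some $N\in\mathfrak t$. It preserves the effect model exactly when $CDN=0$. Thus
\begin{equation}\label{eq:ker}
\ker d\Phi\cong\ker CD .
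\end{equation}
The map $D$ is analytic in $(\phi,\alpha,\beta)$ and does not involve $M$.

\subsubsection*{Part (a), and finiteness in part (b)}

We count dimensions, in the manner of Sontag \cite{sontag}. Fix a regular $\phi$. Let $\mathcal I$ be the set of $(T,\alpha,\beta)$ such that $T$ is a transition other than a relabeling, every $Tp_x$ is positive, and $(\ell(Tp_x))_x\in L$. For nondifferential errors, also require $T$ to be a product transition. This set is definable. By Lemma \ref{l2}(a), every competitor different from $\theta$ gives a point of $\mathcal I$, whatever $M$ and $w$ may be.

Fix $T$, and suppose there are $r$ pivots whose effects $T$ does not respect. Once the other tables are fixed, the restrictions prescribe a value $c_x$ for $\ell(Tp_x)$ at each pivot. This confines $(\alpha_x,\beta_x)$ to the zeros of the nonzero polynomial $F_{\exp(c_x)}\{Tu(\cdot,\cdot,\psi_x)\}$. The fiber of $\mathcal I$ over $T$ therefore has dimension at most $2K-r$.

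With unrestricted errors, Lemma \ref{l1}(a) leaves two possibilities. If $T$ respects none of the effects, take $r=m$; such $T$ have at most twelve dimensions. If $T$ respects the effect of exactly one class $J$, take $r=m-|J|+1$ by \eqref{eq:rank}; such $T$ have at most four dimensions by Lemma \ref{l1}(c). Hence
\[
\dim\mathcal I\le 2K+\max(12-m,\ k+3-m)=2K+m^*-m .
\]
With nondifferential errors, $T$ respects $1$ and so respects none of the effects. The same bound follows, with $m^*=4$.

If $m>m^*$, the projection of $\mathcal I$ onto $(\alpha,\beta)$ is null. If $m=m^*$, the set of $(\alpha,\beta)$ with infinite fiber has dimension below $2K$ and is null. A competitor is determined by $\theta$ and $T$. The exceptional sets are definable jointly in $\phi$, so Fubini's theorem completes both claims.

\subsubsection*{Part (c)}

We first show that $\rank D>\rank CD$ almost everywhere. Take $\phi$ regular.

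With nondifferential errors, (F1) shows that the functionals $N\mapsto\dot\ell_N(p_x)$ span the dual of $\fn_1$ as $(\alpha_x,\beta_x)$ varies. Thus $D$ has rank $\min(K,4)$ at some point. This exceeds $m$, because $m\le3$ and $m<K$.

With unrestricted errors, put $r=m-(k-9)_+$, so that $r\le11$. The contrasts within a largest class vanish on $\fn_\psi$, where $\psi$ is the effect of that class. They contribute at most $\min(k-1,8)$ to the rank of $CD$. Hence $\rank CD\le r$ everywhere.

Since $K>m$, we can choose $r+1$ strata with at most nine in any class. Indeed, if two classes have more than nine members, eighteen strata are available; otherwise $K-(k-9)_+$ are available. By (F2), the functionals available in one stratum span nine dimensions. By (F1), those available in two different classes span all twelve. Rado's theorem gives tables for which $\rank D\ge r+1$.

In both models, analyticity extends the strict inequality to almost every $(\phi,\alpha,\beta)$. At almost every parameter, $M$ also has positive entries and $CD$ has locally constant rank. At such a parameter choose $N$ with $CDN=0$ and $DN\ne0$. By \eqref{eq:ker} and the constant rank theorem, there is a curve of admissible parameters with the same recorded tables and with $\dot p_x=Np_x$.

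The derivative of \eqref{eq:psi} along this curve is a rational function of $w$. At the point mass on $x$ it equals $\psi_x(DN)_x$. It is therefore nonzero for almost every $w$, and $\Psi$ then ranges over an interval.

\subsubsection*{The open set in part (b)}

There are three cases:
\begin{itemize}
\item[(i)] nondifferential errors and $m=4$;
\item[(ii)] unrestricted errors, $k\ge9$ and $m=k+3$;
\item[(iii)] unrestricted errors, $k\le8$ and $m=12$.
\end{itemize}
Fix a regular $\phi$. In case (ii), let $J_0$ be a largest class and $\psi_0$ its effect. In the other cases, let $J_0$ be empty and $\psi_0=1$.

\emph{Step 1: two parameters with the same observed law.} Take $N^0\in\fn_{\psi_0}$ with $N^0_{21}=-1$ and $N^0_{31}=N^0_{24}=N^0_{34}=1$. We need a smooth curve $T_\varepsilon=I+\varepsilon N^0+O(\varepsilon^2)$ of transitions respecting $\psi_0$. Denote the image of $\psi_0$ by $\psi_0^\dagger$.

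In cases (i) and (iii), use the product transitions $\exp(\varepsilon N^0)$, and set $\phi^\dagger=(1+\varepsilon)\phi$.

In case (ii), consider the equation $F_{\psi^\dagger_0}\{Tu(\cdot,\cdot,\psi_0)\}=0$ in the unknowns $(T,\log\psi_0^\dagger)$. Its derivative at $(I,\log\psi_0)$ is $(N,s)\mapsto\psi_0\alpha\beta(\dot\ell_N-s)$, which is onto $\mathcal P$. The implicit function theorem supplies the curve. By \eqref{eq:dot2}, the derivative of $\log\psi_0^\dagger$ along it is $2(\psi_0-1)\ne0$. Set $\phi^\dagger=(\log\psi^\dagger_0/\log\psi_0)\phi$.

In all cases, for small $\varepsilon>0$ the vector $\phi^\dagger\in L$ is regular and differs from $\phi$. Put $\psi^\dagger_x=\exp\phi^\dagger_x$. For $x\notin J_0$, define
\[
R_x(\alpha,\beta)=F_{\psi_x^\dagger}\{T_\varepsilon u(\alpha,\beta,\psi_x)\}.
\]
By \eqref{eq:dot2}, as $\varepsilon\to0$ the polynomial $R_x/\{\varepsilon(\psi_0-\psi_x)\}$ converges in $\mathcal P$ to
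\[
\psi_x\alpha\beta^2+(\psi_x\alpha^2+c_x\alpha-1)\beta+\alpha
\]
for some real $c_x$. This limit takes both signs in the positive quadrant. Its discriminant in $\beta$ is
\[
\{\psi_x\alpha^2+(c_x-2\sqrt{\psi_x})\alpha-1\}\{\psi_x\alpha^2+(c_x+2\sqrt{\psi_x})\alpha-1\},
\]
which has four simple roots. A quadratic in $\beta$ with such a discriminant is irreducible. A nonconstant factor involving only $\alpha$ would give a repeated root, and two factors linear in $\beta$ would make the discriminant a square.

Fix a compact square $Q$ in the positive quadrant in whose interior every limit takes both signs. Let $M$ be the nondifferential matrix with all four error rates equal to $0.1$. For small $\varepsilon$, the transition $T=T_\varepsilon$ has the following properties:
\begin{itemize}
\item $Tu(\alpha,\beta,\psi_x)$ is positive on $Q$ for every $x$.
\item $M^\dagger=MT^{-1}$ has positive entries and diagonal entries above $1/2$.
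\item Each $R_x$ is irreducible, has degree exactly two in each variable, and takes both signs inside $Q$.
\end{itemize}
These properties persist under small changes of $T$. Let $e_j$ be the coordinate vectors. In case (iii) only, perturb $T$ among transitions, redefining $R_x$ and $M^\dagger$ accordingly, so that also
\begin{equation}\label{eq:delta}
f(Te_1)g(Te_4)-g(Te_1)f(Te_4)\ne0 .
\end{equation}
This is possible because the left side is a nonzero polynomial on the transitions.

For $x\notin J_0$, let $E_x$ be the zero set of $R_x$ in $Q$. It is infinite, since a finite set cannot separate the interior of a square. Choose $(\alpha_x,\beta_x)\in E_x$. For $x\in J_0$, choose points of $Q$ that include a $3\times3$ grid, so that this class is rich.

For any such choice, $(M,p_x)$ and $(M^\dagger,Tp_x)$ are admissible and have the same recorded tables. Their log effects are $\phi$ and $\phi^\dagger$. Their values of $\Psi$ differ when $w$ is close to a point mass. Note that the construction with $\psi_0=1$ and no perturbation works for every $L$.

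\emph{Step 2: the tables can be chosen so that $CD$ is injective.} For $x\notin J_0$, let $W_x$ be the space of $N\in\fn$ for which $\dot\ell_N$ is constant on $E_x$. If that constant is $c$, then $\psi_x\alpha\beta(\dot\ell_N-c)$ shares infinitely many zeros with the irreducible polynomial $R_x$. By B\'ezout's theorem it is divisible by $R_x$. Comparing degrees gives
\[
\psi_x\alpha\beta(\dot\ell_N-c)=\sigma_xR_x
\]
for a scalar $\sigma_x$ that is linear in $N$. If $\sigma_x=0$, then $N\in\fn_{\psi_x}$. Hence $\dim W_x\le5$. Comparing the coefficients of $1$ and $\alpha^2\beta^2$, using \eqref{eq:dot}, gives
\begin{equation}\label{eq:corner}
(N_{41},N_{14})=\sigma_x\bigl(F_{\psi_x^\dagger}(Te_1),\,F_{\psi_x^\dagger}(Te_4)\bigr).
\end{equation}

In cases (i) and (ii), we claim that $W_x\cap\fn_{\psi_0}=\{0\}$. Since $T$ respects $\psi_0$, we have $F_{\psi_0^\dagger}(Te_1)=0$. Therefore
\[
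F_{\psi_x^\dagger}(Te_1)=(\psi_0^\dagger-\psi_x^\dagger)T_{21}T_{31}.
\]
This is nonzero for small $\varepsilon$, because $T_{21}T_{31}=-\varepsilon^2+O(\varepsilon^3)$. Members of $\fn_{\psi_0}$ have $N_{41}=0$. So \eqref{eq:corner} gives $\sigma_x=0$, and (F1) proves the claim. In these cases put $\mathfrak s=\fn_{\psi_0}$, and choose four pivots outside $J_0$, as \eqref{eq:rank} allows.

In case (iii), let $x$ and $z$ be in different classes. By \eqref{eq:delta}, the vectors multiplying $\sigma_x$ and $\sigma_z$ in \eqref{eq:corner} are independent. Any $N\in W_x\cap W_z$ thus has $\sigma_x=\sigma_z=0$, and (F1) gives $W_x\cap W_z=\{0\}$. Put $\mathfrak s=\fn$, and choose twelve pivots with at most seven in any class. To do this, note from \eqref{eq:rank} that at most one class has eight members. Deleting one of its columns does not lower the rank of $C$, since no restriction is supported on a single stratum.

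In every case there are $\dim\mathfrak s$ pivots. For each pivot $x$, consider the differences of the functionals $N\mapsto\dot\ell_N(p_x)$ between two points of $E_x$, restricted to $\mathfrak s$. They span the annihilator of $W_x\cap\mathfrak s$. In cases (i) and (ii) this is the whole dual space. In case (iii) it has dimension at least seven, and the annihilators from two different classes span the whole dual space. Rado's theorem therefore selects one difference per pivot so that the differences form a basis.

Fix the other tables. The restriction belonging to pivot $x$, applied to $DN$, is $\dot\ell_N(p_x)$ plus a functional that involves no pivot table. Each selected difference is thus a difference of two possible values of this functional of $N$. Expanding the nonzero determinant of the differences multilinearly, we find one choice of pivot tables for which these functionals form a basis. Then $CD$ is injective on $\mathfrak s$.

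In cases (i) and (iii), $\mathfrak s=\mathfrak t$. In case (ii), $CDN=0$ makes $\dot\ell_N$ constant on the grid in $J_0$. It is then constant everywhere at effect $\psi_0$, so $N\in\mathfrak s$. Hence $CD$ is injective on $\mathfrak t$ in all cases.

\emph{Step 3: the ambiguity persists on an open set.} The domain of $\Phi$ has dimension $3K-m+\dim\mathfrak t$. In cases (i) and (iii) this equals $3K$, the dimension of the space $\mathcal D$ of all families of recorded tables.

In case (ii) the dimension is $3K-(k-9)$. Here let $\mathcal D$ consist of the families whose tables in $J_0$ are zeros of a common nonzero quadratic form. It contains the image of $\Phi$. Near our family, the nine grid tables determine that form smoothly up to scale, with nonsingular matrix $\Sigma$. Each of the other $k-9$ tables must satisfy $q'\Sigma q=0$. This equation has nonzero gradient on the plane $\one'q=1$, since $\Sigma q=c\one$ would give $c=0$ and then $q=0$. So $\mathcal D$ is locally a manifold of dimension $3K-(k-9)$.

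By Step 2 and \eqref{eq:ker}, $\Phi$ is a local diffeomorphism into $\mathcal D$ at $(M,p_x)$. Every parameter near $(M^\dagger,Tp_x)$ therefore has the same recorded tables as some parameter near $(M,p_x)$. For $w$ in a small open set close to a point mass, the two values of $\Psi$ remain different by continuity. \qed

\subsection*{Proof of Proposition \ref{p3}}

We use quadratic variation path by path \cite{follmer}, and iterate as in applications of Norris's lemma \cite{norris}.

Take a competitor. By continuity and full support, its recorded table equals $q_x$ for every $x$. The transition $T_x=(M_x^\dagger)^{-1}M_x$ is continuous and of bounded variation, because $\det M_x^\dagger$ is bounded away from zero. The same holds for $\zeta_x=(T_x,\phi_x,\phi_x^\dagger)$.

Suppose a smooth function $P(\eta,\zeta)$ vanishes along the path $(\eta_x,\zeta_x)$. Taylor's theorem bounds the increments over a dyadic partition by
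\[
|\nabla_\eta P(\eta_{x_i},\zeta_{x_i})'\Delta_i\eta|\le c\,(\|\Delta_i\zeta\|+\|\Delta_i\eta\|^2).
\]
Now $\sum_i\|\Delta_i\zeta\|^2\to0$ by continuity and bounded variation. Also $\sum_i\|\Delta_i\eta\|^4\to0$, since $\eta$ is continuous and $\sum_i\|\Delta_i\eta\|^2$ is bounded. Squaring and summing gives $\int\nabla_\eta P'\,\Gamma\,\nabla_\eta P\,dx=0$. Hence $\nabla_\eta P$ vanishes along the whole path. By induction, so does every derivative of $P$ in $\eta$.

Apply this to
\[
P(\eta,\zeta)=F_{\exp\phi^\dagger}\{Tu(e^{\eta_1},e^{\eta_2},e^\phi)\},
\]
which vanishes along the path and is analytic in $\eta$. It follows that $P(\cdot,\zeta_x)$ is identically zero. Thus $T_x$ respects $\psi_x$ for every $x$.

Part (a) now follows from Lemma \ref{l2}(b). In part (b), $T_x$ also respects $1$, so $T_x=I$ wherever $\psi_x\ne1$. Elsewhere, part (a) gives $\psi^\dagger_x=1$. If $w\{x:\psi_x=1\}=0$, the tables are identified almost everywhere, and so is \eqref{eq:psi}. In part (c), a single transition respects two distinct values, and Lemmas \ref{l1}(a) and \ref{l2}(a) make it the identity. \qed

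\section*{eAppendix 3. Proof of the estimation result}

If the sampled law is $\pi^0$, then $E\|\widehat\pi-\pi^0\|^2\le1/n$. Markov's inequality gives the coverage claim in Proposition \ref{p4}.

Now let $m>m^*$. The map $CD$ is injective for almost every $(\phi,\alpha,\beta)$. Otherwise, by analyticity, it would be injective nowhere. Then \eqref{eq:ker} and the constant rank theorem would give an open set of unidentified parameters, contrary to Proposition \ref{p2}(a).

Fix an identified $\theta\in\Theta_0$ at which $CD$ is injective. The map $\pi$ extends smoothly to error matrices with negative entries, and its derivative at $\theta$ is injective. Thus
\begin{equation}\label{eq:lip}
|\Psi(\vartheta)-\Psi(\theta)|\le c_0\|\pi(\vartheta)-\pi(\theta)\|
\end{equation}
for $\vartheta$ near $\theta$ and some finite $c_0$. On the rest of $\Theta_0$, identification and compactness keep $\|\pi(\vartheta)-\pi(\theta)\|$ away from zero, while $\Psi$ is bounded. After increasing $c_0$, inequality \eqref{eq:lip} holds on all of $\Theta_0$.

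By the definition of $\widehat\theta$, we have $\|\pi(\widehat\theta)-\pi(\theta)\|\le2\|\widehat\pi-\pi(\theta)\|$. This gives the risk bound with $c=2c_0$. Finally, every point of $\mathcal C$ lies within
\[
c_0\{(n\gamma)^{-1/2}+\|\widehat\pi-\pi(\theta)\|\}
\]
of $\Psi(\theta)$, which gives the bound on its diameter. \qed

\end{document}
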